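\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scW}{\mathscr{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
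\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\sqf}{\mathrm{sf}}
\newcommand{\nsf}{\mathrm{nsf}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ov}{\overline}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The cuspidal subgroup of $J_0(N)$ as a Galois module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoo decomposed the rational cuspidal divisor class group of $X_0(N)$ into cyclic groups. We extend his theorem to the full cuspidal subgroup $\scC_N$ of $J_0(N)$. For every $N$ we construct a filtration of $\scC_N$ that starts from Yoo's squarefree part. Its graded pieces are quotients of integral group rings by explicit Stickelberger ideals, one for each non-squarefree divisor of $N$. For every prime $\ell$ with $\ell^4\nmid N$, including $2$ and $3$, we write the $\ell$-primary part of $\scC_N$ as a direct sum of explicit cyclic Galois modules. This range is optimal: if $\ell^4\mid N$ and $N\neq16$, then no decomposition into cyclic Galois modules exists.
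\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a positive integer $N$, and consider the modular curve $X_0(N)$ over $\Q$ and its Jacobian $J_0(N)$. The classes of the degree $0$ divisors supported on the cusps form the \emph{cuspidal subgroup} $\scC_N$, which is finite by the Manin--Drinfeld theorem. If $L$ is the largest integer whose square divides $N$, then $\scC_N$ is a module over $\Gal(\Q(\mu_L)/\Q)$. The classes of the Galois-invariant divisors form a subgroup $\scC(N)$, whose structure was found by Yoo \cite[Th. 1.5 and 1.6]{Yoo}. Write $\cD_N^\nsf$ for the set of non-squarefree divisors of $N$.

\begin{theorem}[Yoo]\label{thm:yoo}
There are rational cuspidal divisors $Z(d)$, for $1\neq d\mid N$, whose classes have explicit orders $\fn(N,d)$ and satisfy
\[
\scC(N)=\scC(N)^\sqf\oplus\bigoplus_{d\in\cD_N^\nsf}\langle\ov{Z(d)}\rangle .
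\]
Here $\scC(N)^\sqf$ is generated by the classes $\ov{Z(d)}$ with $d$ squarefree. For each prime $\ell$, the group $\scC(N)^\sqf[\ell^\infty]$ also has an explicit decomposition into cyclic groups.
\end{theorem}

Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ} recently proved that $\scC(N)$ is the whole rational torsion subgroup of $J_0(N)$. We do not use this, but it shows that the rational points of $\scC_N$ are now understood. The group $\scC_N$ itself is in general much larger. Theorem \ref{thm:yoo} describes it when all cusps are rational, that is, when $L\leq2$. For the other levels, the closest results known to us are the following.
\begin{enumerate}
\item Wang and Yang \cite{WY} (for $L\mid24$) and Guo, Yang, Yoo and Yu \cite{GYYY} (for all $N$) wrote every modular unit on $X_0(N)$ as a product of explicit functions. Which products are modular units was decided in \cite{WY} for $L\mid 24$, and by Yoo and Yu \cite{YY} for odd $L$.
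\item Following Stevens \cite{St}, Ren \cite{Ren} and Banerjee, Kumar and Majumdar \cite{BKM} studied the order of the subgroup of $\scC_N$ attached to a single Eisenstein series.
\item Kubert and Lang \cite{KL} described the cuspidal groups of the curves $X(p^n)$ by Stickelberger ideals. Carlucci \cite{Ca} did so for non-split Cartan curves.
\end{enumerate}
We are not aware of an earlier determination of the structure of $\scC_N$ for general $N$.

\subsection{Main result}
For $d\mid N$, put
\[
c(d)=\frac{d}{\rad(d)},\qquad z(d)=\gcd\Big(c(d),\frac{N}{c(d)}\Big),\qquad R_d=\Z[\Gal(\Q(\mu_{z(d)})/\Q)].
\]
Let $N_d$ be the largest divisor of $N$ having the same prime factors as $d$. For $d\in\cD_N^\nsf$, take the difference of a cusp of level $c(d)$ and the cusp $0$ on $X_0(N_d)$, and let $\Zt(d)$ be its pullback to $X_0(N)$. The cusps of a given level are conjugate, so the choice does not matter.

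In Section \ref{sec:notation} we define a Stickelberger element $\theta_d\in R_d\otimes\Q$ and an ideal $\fa_d\subset R_d$. The ideal $\fa_d$ equals $R_d$ unless $d$ is a prime power. Our first theorem holds over $\Z$ and at every level.

\begin{theorem}\label{thm:filt}
Let $N$ be a positive integer. Let $\scF_n\subset\scC_N$ be the Galois submodule generated by $\scC(N)^\sqf$ and the classes of $\Zt(d)$ with $d\in\cD_N^\nsf$ and $d\leq n$. Then $\scF_1=\scC(N)^\sqf$, $\scF_N=\scC_N$, and
\[
\scF_d/\scF_{d-1}\simeq R_d/\fa_d\theta_d\qquad\text{for every } d\in\cD_N^\nsf .
\]
\end{theorem}

At the primes not dividing $L$, the divisors $\Zt(d)$ split this filtration. Put $R_{d,\ell}=R_d\otimes\Z_\ell$.

\begin{theorem}\label{thm:split}
Let $\ell$ be any prime with $\ell^2\nmid N$. Then
\[
\scC_N[\ell^\infty]\simeq\scC(N)^\sqf[\ell^\infty]\oplus\bigoplus_{d\in\cD_N^\nsf}R_{d,\ell}/(\theta_d)
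\]
as Galois modules. The summand of index $d$ is generated by the $\ell$-primary part of the class of $\Zt(d)$.
\end{theorem}

The primes $2$ and $3$ and the primes dividing the order of the Galois group are all allowed here. When $\ell$ does not divide that order, we can read off the cyclic factors.

\begin{corollary}\label{cor:groups}
Suppose that $\ell\nmid L\varphi(L)$, and fix an embedding $\ov\Q\to\ov\Q_\ell$. Then
\[
\scC_N[\ell^\infty]\simeq\scC(N)^\sqf[\ell^\infty]\oplus\bigoplus_{d\in\cD_N^\nsf}\ \bigoplus_{\chi\bmod z(d)}\Z/\ell^{v(d,\chi)}\Z
\]
as abelian groups. Here $v(d,\chi)$ is the $\ell$-adic valuation of $\frac14B_{2,\bar\xi}\prod_{p\mid d}(p^2-\xi(p))$, where $\xi$ is the primitive character inducing $\chi^2$ and $B_{2,\bar\xi}$ is the generalized Bernoulli number.
\end{corollary}

When $\ell^2\mid N$ the summands have to be modified. Theorems \ref{thm:ur} and \ref{thm:ram} list all of them if $\val_\ell(N)$ is $2$ or $3$. Our last theorem says that one cannot go further.

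\begin{theorem}\label{thm:iff}
Let $N\neq16$ and let $\ell$ be any prime. Then $\scC_N[\ell^\infty]$ is a direct sum of cyclic Galois modules if and only if $\ell^4\nmid N$.
\end{theorem}

The level $16$ is an exception because $J_0(16)=0$.

\begin{remark}
Two things are not done here. When $\ell\mid\varphi(L)$, we give no closed formula for the invariant factors of the abelian group $R_{d,\ell}/(\theta_d)$. When $\ell^4\mid N$, we determine the graded pieces and all relations (Remark \ref{rem:presentation}), but we do not list the indecomposable summands.
\end{remark}

\subsection{Construction of the relations among the divisors $\Zt(d)$}
Eta quotients only have rational divisors, so we replace them by products of Siegel functions. As in \cite{Yoo}, everything is built as a tensor product over the primes dividing $N$.

\medskip\noindent\textbf{Step 1}: For each $d\mid N$ we construct a Siegel product $u(\phi_d^\sharp)$ whose divisor on $X_0(N_d)$ is supported on the cusps of the single level $c(d)$. This divisor defines $\theta_d$. The exponents of the product have denominator $z(d)$.

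\medskip\noindent\textbf{Step 2}: Dropping a correction term from $\phi_d^\sharp$ gives a product $u(\phi_d)$ with integral coefficients. The $\phi_d$ form a basis of a permutation module $V$ containing all modular units, and the passage from $\phi_d$ to $\phi_d^\sharp$ is unitriangular. The functions $u(\phi_d)$ are close relatives of the functions $F_{m,h}$ of \cite{GYYY}. Our proof that $V$ contains all modular units is the argument of \cite{KL,WY,GYYY}.

\medskip\noindent\textbf{Step 3}: We decide which elements of $V$ are functions on $X_0(N)$, after localizing at $\ell$. If $d$ has a prime factor other than $\ell$, we use an elliptic function whose divisor is supported on torsion points of order prime to $\ell$. This device is familiar from \cite[Sec. 1]{Ka}. For the powers of $\ell$, we compute the multipliers by a criterion in the style of Ligozat \cite{Li}. They give the ideals $\fa_d$.

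\medskip\noindent\textbf{Step 4}: We diagonalize the resulting relations when $\ell^4\nmid N$. When $\ell^4\mid N$, we find a direct summand whose invariants and coinvariants are incompatible with a cyclic decomposition.

\subsection{Notation and Convention}\label{sec:notation}
\begin{itemize}
\item[--] $N=\prod p^{r_p}$. When one prime is under discussion, $r$ is its exponent and $m(f)=\min(f,r-f)$.
\item[--] $\rad(d)$ is the product of the primes dividing $d$.
\item[--] $\e(x)=e^{2\pi ix}$, $q^x=\e(x\tau)$ and $\B(x)=\{x\}^2-\{x\}+\frac16$.
\item[--] $G=\Gal(\Q^{\mathrm{ab}}/\Q)=\{\sigma_a:a\in\widehat\Z^\times\}$ and $G_n=\Gal(\Q(\mu_n)/\Q)$.
\item[--] For a prime $p$, the element $\sigma_p\in G$ has component $1$ at $p$ and component $p$ at every other prime.
\item[--] $\Q_p/\Z_p(1)$ is the group $\Q_p/\Z_p$ on which $\sigma_a$ acts as multiplication by $a$.
\item[--] For a finitely generated abelian group $H$, we put $H_\ell=H\otimes\Z_\ell$.
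\end{itemize}

\begin{definition}
For $m\geq1$, $s\in(\Z/p^m)^\times$ and $v\in\Z/p^m$, let
\[
\rho_{p^m}(s,v)=\#\{x\in\Z/p^m:x^2-vx+s=0\}-\begin{cases}1&\text{if }p\nmid v,\\0&\text{if }p\mid v.\end{cases}
\]
For $z=\prod p^{m_p}$, let
\[
\Theta_z=\frac z4\sum_{s\in(\Z/z)^\times}\ \sum_{(v_p)\in\prod\Z/p^{m_p}}\Big(\prod_{p\mid z}\rho_{p^{m_p}}(s,v_p)\Big)\,\B\Big(\sum_{p\mid z}\frac{v_p}{p^{m_p}}\Big)\,\sigma_s^{-1}\in\Q[G_z].
\]
In particular $\Theta_1=1/24$. For $d\mid N$, let
\[
\theta_d=\frac{N_d}{z(d)^2}\prod_{p\,\|\,d}\big(p-p^{-1}\sigma_p^2\big)\cdot\Theta_{z(d)}\in R_d\otimes\Q .
\]
\end{definition}

Note that $p\mid z(d)$ if and only if $p^2\mid d$, and that $z(p^{f+1})=p^{m(f)}$.

\begin{definition}\label{def:a}
Suppose that $p^2\mid N$. In the $G$-module $Y=(\Q_p/\Z_p)^2\oplus\Q_p/\Z_p(1)$, put
\[
y_0=\Big(\frac1{24},-\frac{p^{r-1}}{24},\frac12\Big),\qquad
y_f=\Big(\frac{p^{f-m(f)}}{24},\frac{p^{r-f-m(f)}}{24},\frac1{p^{m(f)}}+\frac12\Big)\quad(1\leq f\leq r-1).
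\]
For $1\leq f\leq r-1$, let
\[
\fa_{p^{f+1}}=\Big\{\lambda\in R_{p^{f+1}}:\lambda y_f\in\sum_{0\leq g<f}\Z[G]y_g\Big\}.
\]
This ideal has $p$-power index. If $d\in\cD_N^\nsf$ is not a prime power, let $\fa_d=R_d$.
\end{definition}

For $p\geq5$, the ideal $\fa_{p^{f+1}}$ is generated by $p$ and all $\sigma_a-a$ if $f\leq r/2$, and is the unit ideal otherwise. For $p=3$ the same holds, except that for $f=\lceil r/2\rceil$ one multiplies by the ideal generated by $3$ and all $\sigma_a-1$.

\section{The cusps of $X_0(N)$}

We use the following facts from \cite[Sec. 2]{Yoo}. A cusp can be written as $[s/c]$, where $c\mid N$ is its \emph{level}, and $s$ is prime to $N$ and determined modulo $\gcd(c,N/c)$. Its width is $N/\gcd(c^2,N)$, and $\sigma_a[s/c]=[a^{-1}s/c]$. The natural maps $X_0(N)\to X_0(p^{r_p})$ identify the $G$-set of cusps with the product of the local sets of cusps, and widths multiply. So the group $D=D(N)$ of cuspidal divisors is $\bigotimes_pD(p^{r_p})$. Let $D^0$ be its degree $0$ part and $\cP\subset D^0$ the subgroup of principal divisors. Then $\scC_N=D^0/\cP$.

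In level $p^r$, let $e_f=[1/p^f]$, and let $P_f$ be the sum of the cusps of level $p^f$. The pullback of the cusp of $X_0(1)$ is $A=\sum_{f=0}^rp^{r-f-m(f)}P_f$. Since $e_r$ has coefficient $1$ in $A$, we have
\[
D(p^r)=\Z A\oplus\bigoplus_{f=0}^{r-1}\Z[G_{p^{m(f)}}]\,e_f .
\]
For $d\mid N$, let $E_d\in D$ be the tensor whose factor at $p$ is $A$ if $p\nmid d$, and $e_{k-1}$ if $\val_p(d)=k\geq1$. It is the pullback of a cusp of level $c(d)$ on $X_0(N_d)$, so we may take $\Zt(d)=E_d-E_{\rad(d)}$. Put $D^\sqf=\bigoplus_{d\mid\rad(N)}\Z E_d$ and $D^{0,\sqf}=D^\sqf\cap D^0$. Then
\begin{equation}\label{eq:D}
D=\bigoplus_{d\mid N}R_dE_d\qquad\text{and}\qquad D^0=D^{0,\sqf}\oplus\bigoplus_{d\in\cD_N^\nsf}R_d\Zt(d),
\end{equation}
where the summand of index $d$ is free of rank one over $R_d$.

\begin{lemma}\label{lem:yoo}
The image of $D^{0,\sqf}$ in $J_0(N)$ is $\scC(N)^\sqf$. If $N=\ell^rM$ with $\ell\nmid M$ and $r\geq2$, then the image of the degree $0$ part $B$ of $D(M)^\sqf\otimes\bigoplus_{f=0}^r\Z P_f$ is isomorphic to
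\[
\scC(N)^\sqf\oplus\bigoplus_{d\mid\rad(M)}\bigoplus_{k=2}^r\Z/\fn(N,d\ell^k)\Z .
\]
\end{lemma}

\begin{proof}
By \cite[Sec. 6.4]{Yoo}, the rational divisors in $D^0$ have a basis $Z^1(\delta)$, indexed by $1\neq\delta\mid N$. Each $Z^1(\delta)$ is a pure tensor whose factor at $p$ lies in $\Z A+\Z e_0$ when $p^2\nmid\delta$. Hence those with $\delta\mid\rad(N)$ span a saturated sublattice of $D^{0,\sqf}$, and those with $\delta\mid\ell^r\rad(M)$ span a saturated sublattice of $B$. In both cases the ranks agree, so we have equality.

We have $Z^1(\delta)=Z(\delta)$, except possibly when $\delta=2^{k-1}\rad(N)$ with $3\leq k\leq r_2$. For these $\delta$ the two families generate the same subgroup of $J_0(N)$ \cite[Sec. 6.7]{Yoo}. Now apply Theorem \ref{thm:yoo}.
\end{proof}

\section{The divisor of a Siegel product}

\subsection{Siegel products}
For a row vector $a=(a_1,a_2)\in(\Q/\Z)^2$, put
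\[
g_a(\tau)=q^{\B(a_1)/2}\prod_{n>0,\ n\equiv a_1}(1-\e(a_2)q^n)\prod_{n>0,\ n\equiv-a_1}(1-\e(-a_2)q^n),
\]
where $n$ is rational and the congruences are modulo $\Z$. Thus $g_{-a}=g_a$ and $g_0=\eta^2$. For $a\in\Q^2\smallsetminus\Z^2$, the Klein form $\fk_a$ is a nonzero constant multiple of $g_a/\eta^2$. Write $\langle a,b\rangle=a_1b_2-a_2b_1$. By \cite[Ch. 2, Sec. 1]{KL}, for $\gamma=\mat**cd\in\SL_2(\Z)$ and $n\in\Z^2$ we have
\begin{equation}\label{eq:klein}
\fk_a(\gamma\tau)=(c\tau+d)^{-1}\fk_{a\gamma}(\tau),\qquad
\fk_{a+n}=(-1)^{n_1n_2+n_1+n_2}\,\e(\langle a,n\rangle/2)\,\fk_a .
\end{equation}

Let $\cS(N)$ be the space of functions $\phi:(\Q/\Z)^2\to\Q$ that are supported on the $N$-torsion and invariant under right multiplication by $\Gamma_0(N)$. Such functions are even. The primary decomposition of $(\Q/\Z)^2$ gives $\cS(N)=\bigotimes_p\cS(p^{r_p})$. We call $|\phi|=\sum_a\phi(a)$ the \emph{mass} of $\phi$. The element $\sigma_k\in G$ acts on $\cS(N)$ by pushing forward along $(a_1,a_2)\mapsto(a_1,ka_2)$. Define
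\begin{equation}\label{eq:u}
u(\phi)=\prod_ag_a^{\phi(a)/2}=q^{\frac14\sum_a\phi(a)\B(a_1)}\prod_a\ \prod_{n>0,\ n\equiv a_1}(1-\e(a_2)q^n)^{\phi(a)} .
\end{equation}
Then $u(\sigma_k\phi)$ is obtained by applying $\sigma_k$ to the coefficients of $u(\phi)$.

By \eqref{eq:klein}, some power $u(\phi)^n$ is a modular form of weight $n\phi(0)/2$ on $\Gamma_0(N)$ with no zeros in the upper half plane (poles at the cusps are allowed). So $u(\phi)$ has a divisor $\dv\phi\in D\otimes\Q$, which has degree $0$ if and only if $\phi(0)=0$. At a cusp $\fc=[s/c]$ of width $w$, \eqref{eq:klein} gives
\begin{equation}\label{eq:ord}
\ord_\fc\phi=\frac14\sum_{v\in\Q/\Z}(\cR_\fc\phi)(v)\,\B(v),\qquad\text{where }\ (\cR_\fc\phi)(v)=w\sum_{a_1s+a_2c=v}\phi(a).
\end{equation}
The operator $\cR_\fc$ depends only on the cusp, and it is the tensor product of its local analogues. Since $\phi$ is invariant under $(a_1,a_2)\mapsto(ka_1,k^{-1}a_2)$, we have $\ord_{[s/c]}\sigma_k\phi=\ord_{[ks/c]}\phi$. So $\dv$ is $G$-equivariant.

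Fix a prime $p$ and write $N=p^rM$ with $p\nmid M$. Let $T_i=p^{-i}\Z/\Z$. For $0\leq i\leq j\leq r$, let $\one_{i,j}\in\cS(p^r)$ be the indicator function of $T_i\times T_j$.

\begin{lemma}\label{lem:dist}
Let $\alpha\in\cS(M)$, and let $\dv_M\alpha$ be its divisor in level $M$. Then
\begin{align}
u(\alpha\otimes\one_{i,j})(\tau)&=u(\sigma_p^{i+j}\alpha)(p^{j-i}\tau),\label{eq:dist}\\
\dv(\alpha\otimes\one_{0,j})&=\sum_{f=0}^rp^{r-m(f)-|f-j|}\,\sigma_p^{2\max(j-f,0)}\dv_M\alpha\otimes P_f.\label{eq:old}
\end{align}
In particular, $u(\one_{0,j})=\eta(p^j\tau)$.
\end{lemma}

\begin{proof}
We have $\sum_{t\in T_i}\B(v+t)=p^{-i}\B(p^iv)$. Together with the product expansion, this gives
\[
\prod_{b\in T_i\times T_j}g_{a+b}(\tau)=g_{(p^ia_1,p^ja_2)}(p^{j-i}\tau).
\]
The pushforward of $\alpha$ along $a\mapsto(p^ia_1,p^ja_2)$ is $\sigma_p^{i+j}\alpha$, which proves \eqref{eq:dist}. At a cusp $\fc$ of level $p^f$, the function $\cR_\fc\one_{0,j}$ is $p^{r-f-m(f)+\min(f,j)}$ times the indicator function of $T_i$, where $i=\max(j-f,0)$. So \eqref{eq:old} follows from \eqref{eq:ord} and the same two observations.
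\end{proof}

\subsection{The functions $\phi_d$ and $\phi_d^\sharp$}
\begin{definition}
Let $\phi_1=\phi_1^\sharp=\one_{0,0}$ and $\phi_p=\phi_p^\sharp=p\one_{0,0}-\one_{0,1}$. For $1\leq f\leq r-1$ and $m=m(f)$, let $\phi_{p^{f+1}}$ be the indicator function of the set
\[
\big\{(x/p^m,\ y/p^{m+f}):xy\equiv1\bmod p^m\big\},
\]
which is stable under $\Gamma_0(p^r)$ because $m\leq f$ and $m+f\leq r$. Let
\[
\phi^\sharp_{p^{f+1}}=\phi_{p^{f+1}}-p^{-m}\big(\one_{m,m+f}-p\one_{m-1,m+f-1}\big).
\]
For $d=\prod p^{k_p}$ dividing $N$, let $\phi_d=\bigotimes\phi_{p^{k_p}}$ and $\phi_d^\sharp=\bigotimes\phi^\sharp_{p^{k_p}}$. For $d\in\cD_N^\nsf$, let
\[
\psi_d=\phi_d^\sharp-z(d)^{-1}\phi_{\rad(d)} .
\]
\end{definition}

The group $G$ acts on these functions through $G_{z(d)}$. For $0\leq f\leq r-1$, the function $\phi^\sharp_{p^{f+1}}$ has mass $0$ and takes the value $(p-1)/p^{m(f)}$ at the origin. Hence $|\phi_d^\sharp|=0$ for $d>1$, and $|\psi_d|=\psi_d(0)=0$.

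\begin{lemma}\label{lem:radon}
Let $1\leq f\leq r-1$ and $m=m(f)$. Let $\fc=[s/p^g]$ be a cusp of $X_0(p^r)$. If $g\neq f$, then $\cR_\fc\phi^\sharp_{p^{f+1}}=0$. If $g=f$, then this function is supported on $T_m$, and its value at $v/p^m$ is $p^{r-m}\rho_{p^m}(s,v)$.
\end{lemma}

\begin{proof}
Put $\phi=\phi_{p^{f+1}}$, $K=T_m\times T_{m+f}$ and $h(a)=a_1s+a_2p^g$. Let $n=m+\max(f-g,0)$. Then $h(K)=T_n$, $h(pK)=T_{n-1}$ and $[K:pK]=p^2$. So the pushforward $h_*(\one_{m,m+f}-p\one_{m-1,m+f-1})$ is $p^{2m+f-n}$ times the indicator function of the set of generators of $T_n$.

Suppose that $g\neq f$. The support of $\phi$ is covered uniformly by the pairs $(x,y)$ of units modulo $p^r$ whose product $w=xy$ is $1$ modulo $p^m$. For fixed $w$, we have
\[
p^nh=sx+p^{g-f}w/x\quad\text{if }g>f,\qquad p^nh=y+p^{f-g}sw/y\quad\text{if }g<f.
\]
If $p\mid b$, the map $x\mapsto x+b/x$ permutes $(\Z/p^n)^\times$, since the difference of two values is $(x-x')(1-b/xx')$. Hence $h_*\phi$ is also a multiple of the indicator function of the generators of $T_n$. As $\phi^\sharp_{p^{f+1}}$ has mass $0$, the two multiples cancel.

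Suppose that $g=f$. Then $h=(sx+y)/p^m$, and each class of $y$ modulo $p^m$ has $p^f$ lifts. The conditions $xy=1$ and $sx+y=v$ amount to $y^2-vy+s=0$. So $h_*\phi^\sharp_{p^{f+1}}$ takes the value $p^f\rho_{p^m}(s,v)$ at $v/p^m$. It remains to multiply by the width $p^{r-f-m}$.
\end{proof}

\begin{proposition}\label{prop:div}
For $d\mid N$ we have $\dv\phi_d^\sharp=\theta_dE_d$. For $d\in\cD_N^\nsf$ we have $\dv\psi_d=\theta_d\Zt(d)$.
\end{proposition}

\begin{proof}
By \eqref{eq:old}, for $\alpha\in\cS(M)$ we have
\begin{equation}\label{eq:euler}
\dv(\alpha\otimes\phi_1)=\dv_M\alpha\otimes A,\qquad
\dv(\alpha\otimes\phi_p)=p^r(p-p^{-1}\sigma_p^2)\dv_M\alpha\otimes e_0 .
\end{equation}
So for the first assertion we may assume that $p^2\mid d$ for all $p\mid N$. It then follows from \eqref{eq:ord} and Lemma \ref{lem:radon}, because $[s/p^f]=\sigma_s^{-1}e_f$. For the second, note that $\dv\psi_d-\theta_d\Zt(d)$ is a rational multiple of $E_{\rad(d)}$ and has degree $0$.
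\end{proof}

\subsection{The character values of $\theta_d$}
For a primitive Dirichlet character $\chi$, let $\ff_\chi$ be its conductor and $\fg(\chi)$ its Gauss sum.

\begin{proposition}\label{prop:char}
Let $d\mid N$ and $z=z(d)$. Let $\chi$ be a character of $G_z$, regarded as a primitive Dirichlet character, and let $\xi$ be the primitive character inducing $\chi^2$. Then
\[
\chi(\theta_d)=\zeta\cdot\frac{N_d}{z\rad(d)\rad(\ff_\chi)\,\ff_\xi}\cdot\frac{\fg(\bar\chi)^2}{\fg(\bar\xi)}\cdot\frac{B_{2,\bar\xi}}4\prod_{p\mid d}(p^2-\xi(p))
\]
for a root of unity $\zeta$, which is $1$ if $\chi=1$. In particular, $\theta_d$ is invertible in $R_d\otimes\Q$.
\end{proposition}

\begin{proof}
The Fourier series $\B(x)=\frac1{2\pi^2}\sum_{n\neq0}\e(nx)/n^2$ gives
\[
\chi(\Theta_z)=\frac z{4\pi^2}\sum_{n\geq1}\frac1{n^2}\prod_{p^m\|z}t_p(n),\qquad
t_p(n)=\sum_{s,v}\bar\chi_p(s)\rho_{p^m}(s,v)\e(nv/p^m),
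\]
where $\chi_p$ is the component of $\chi$ at $p$. Put $\gamma(n)=\sum_{x\in(\Z/p^m)^\times}\bar\chi_p(x)\e(nx/p^m)$. Writing $s=xy$ and $v=x+y$, we see that the number of roots in $\rho_{p^m}$ contributes $\gamma(n)^2$ to $t_p(n)$.

If $\chi_p$ has conductor $p^c>1$, then $t_p(n)=\gamma(n)^2$. This vanishes unless $n=p^{m-c}n'$ with $p\nmid n'$, in which case it is $p^{2(m-c)}\chi_p(n')^2\fg(\bar\chi_p)^2$. If $\chi_p=1$, then $\gamma(n)$ is a Ramanujan sum and $t_p(n)=\gamma(n)(\gamma(n)-\varphi(p^m))$. This vanishes unless $\val_p(n)=m-1$, in which case it is $p^{2m-1}$. Therefore
\[
\chi(\Theta_z)=\zeta\cdot\frac{z\rad(z)}{\rad(\ff_\chi)}\cdot\frac{\fg(\bar\chi)^2}{4\pi^2}\,L(2,\xi)\prod_{p\mid z}(1-\xi(p)p^{-2}).
\]
The same Fourier series gives $\pi^2B_{2,\bar\xi}=\ff_\xi\,\fg(\bar\xi)L(2,\xi)$, which is nonzero. The result follows.
\end{proof}

\subsection{The lattice $V$}
From now on we identify two elements of $\cS(N)$ if they have the same product $u$. This is compatible with the action of $G$, the divisor and the value at the origin. Let $V=V(N)$ be the $\Z[G]$-module generated by the classes of $\phi_d$ for $d\mid N$. Let $\Nm\phi_{p^k}$ be the sum of the distinct conjugates of $\phi_{p^k}$.

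\begin{lemma}\label{lem:tri}
\begin{enumerate}
\item For $\alpha\in\cS(M)$ and $0\leq k\leq r$, the elements $\alpha\otimes\one_{0,j}$ with $j\leq k$ generate the same $\Z[G]$-module as the elements $\alpha\otimes\Nm\phi_{p^j}$ with $j\leq k$.
\item If $d=d_1d_2$ divides $N$ and $\gcd(d_1,d_2)=1$, then
\[
\phi^\sharp_{d_1}\otimes\phi_{d_2}\in\phi_d+\sum_{\delta\mid d,\ \delta\neq d}\Z[1/z(d_1)][G]\,\phi_\delta .
\]
\item We have $\dv\phi_d\in\theta_dE_d+\sum_{\delta\mid d,\,\delta\neq d}\Q[G]E_\delta$. The map $\dv:V\otimes\Q\to D\otimes\Q$ is bijective, and $V=\bigoplus_{d\mid N}R_d\phi_d$ with each summand free of rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha_j=\alpha\otimes\one_{0,j}$ and $S=\sigma_p^2$. By \eqref{eq:dist} we have $\alpha\otimes\one_{i,j}=S^i\alpha_{j-i}$. For $1\leq f\leq r-1$ and $m=m(f)$, we have
\[
\Nm\phi_{p^{f+1}}=\one_{m,m+f}-\one_{m,m+f-1}-\one_{m-1,m+f}+\one_{m-1,m+f-1}.
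\]
Hence
\begin{align}
\alpha\otimes\Nm\phi_{p^{f+1}}&=S^{m-1}\big((1+S)\alpha_f-S\alpha_{f-1}-\alpha_{f+1}\big),\label{eq:norm}\\
\alpha\otimes\phi^\sharp_{p^{f+1}}&=\alpha\otimes\phi_{p^{f+1}}+p^{-m}S^{m-1}(p-S)\alpha_f.\label{eq:sharp}
\end{align}
Also $\alpha\otimes\phi_p=p\alpha_0-\alpha_1$. So (1) follows from \eqref{eq:norm} by induction on $k$. To obtain (2), apply \eqref{eq:sharp} and (1) at each prime dividing $z(d_1)$ in turn, taking for $\alpha$ the product of all the other factors. Finally, (3) follows from (2) with $d_1=d$, Propositions \ref{prop:div} and \ref{prop:char}, and \eqref{eq:D}.
\end{proof}

\begin{proposition}\label{prop:sat}
Every function on $X_0(N)$ with cuspidal divisor is a constant multiple of $u(\phi)$ for some $\phi\in V$.
\end{proposition}

\begin{proof}
For $1\leq c\leq m(f)$, let $\phi^{(c)}_{p^{f+1}}$ be the sum of the conjugates of $\phi_{p^{f+1}}$ under the kernel of $G_{p^{m(f)}}\to G_{p^c}$. It is defined like $\phi_{p^{f+1}}$, but with the congruence $xy\equiv1$ taken modulo $p^c$.

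Let $n=\prod p^j$ and $b=\prod p^c$ satisfy $nb^2\mid N$. Let $\phi$ be the tensor whose factor at $p$ is $\one_{0,j}$ if $c=0$, and $\phi^{(c)}_{p^{j+c+1}}$ if $c\geq1$. By Lemma \ref{lem:tri}(1), we have $\phi\in V$. Put $Q=\prod_{p\mid b}p^{m(j+c)}$. The first coordinates in the support of $\phi$ are the points $x/Q$ with $\gcd(x,b)=1$. Over each of them, the second coordinates form a coset of the subgroup of order $Qn$. So \eqref{eq:u} becomes
\begin{equation}\label{eq:prod}
u(\phi)=q^{\ord_\infty\phi}\prod_{x\geq1,\ \gcd(x,b)=1}(1-\zeta^{x^*}q^{nx}),
\end{equation}
where $xx^*\equiv1\bmod b$ and $\zeta$ is a primitive $b$-th root of unity. If $nb$ is a prime power, then $\zeta=\e(1/b)$.

Let $L_n$ be the largest integer with $nL_n^2\mid N$. Taking conjugates, we find for each $\zeta\in\mu_{L_n}$ an element $\phi_{n,\zeta}\in V$ whose product is a power of $q$ times a series $1-\zeta q^n+\cdots$ with integral coefficients. Let $\zeta$ run through a $\Z$-basis of $\Z[\mu_{L_n}]$. The leading terms show that the $\phi_{n,\zeta}$ are linearly independent. Their number $\sum_{n\mid N}\varphi(L_n)$ is the number of cusps, because the multisets $\{\lfloor j/2\rfloor\}$ and $\{m(j)\}$ for $0\leq j\leq r$ coincide. So they form a basis of $V\otimes\Q$.

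Now let $F$ be a function with cuspidal divisor and leading coefficient $1$. By Lemma \ref{lem:tri}(3), we have $F=u(\sum x_{n,\zeta}\phi_{n,\zeta})$ with $x_{n,\zeta}\in\Q$. The coefficients of $F$ lie in $\Q(\mu_N)$. They have bounded denominators, because $F\eta^{24k}$ is a cusp form for large $k$, and the cusp forms on $\Gamma_0(N)$ have a basis with integral coefficients \cite[Th. 3.52]{Sh}. Some power of $F$ has integral coefficients, so $F$ does too, by Gauss's lemma. By induction on $n$, each sum $\sum_\zeta x_{n,\zeta}\zeta$ is an algebraic integer, and hence each $x_{n,\zeta}$ lies in $\Z$.
\end{proof}

Let $V^0=\{\phi\in V:\phi(0)=0\}$. Let $U=U(N)\subset V^0$ consist of those $\phi$ for which $u(\phi)$ is invariant under $\Gamma_0(N)$. We have shown that $\dv:U\to\cP$ is an isomorphism of $G$-modules. We also put $V^\sqf=\bigoplus_{d\mid\rad(N)}\Z\phi_d$. Its elements correspond to the eta quotients $\prod_{\delta\mid\rad(N)}\eta(\delta\tau)^{n_\delta}$.

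\section{Motivational Examples}

Directly from the definition, we have $\Theta_2=\frac18$, $\Theta_3=\frac13\sigma_{-1}$, $\Theta_4=\frac18(3\sigma_{-1}-1)$ and
\[
\Theta_5=\tfrac15(2+\sigma_2-\sigma_3+3\sigma_4),\qquad
\Theta_7=\tfrac17(3-2\sigma_2+8\sigma_3-\sigma_4+2\sigma_5+4\sigma_6).
\]
The denominators explain why the ideals $\fa_d$ are needed. We will use the following precise form of this observation.

\begin{lemma}\label{lem:pole}
We have $(1-\sigma_{-1})\Theta_4=-\frac12(1-\sigma_{-1})$. For an odd prime $\ell$, we have
\[
(1-\sigma_{-1})\Theta_\ell\equiv-\frac1\ell\sum_{s=1}^{\ell-1}s\,\sigma_s^{-1}\pmod{\Z_\ell[G_\ell]} .
\]
If moreover $\ell^r\,\|\,N$ and $\omega$ is the Teichm\"uller character, then $\val_\ell\omega(\theta_{\ell^{f+1}})=r-m(f)-2$ for $1\leq f\leq r-1$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $t(s)$ be the coefficient of $\sigma_s^{-1}$ in $\Theta_\ell$. Since $\sum_v\rho_\ell(s,v)=0$, the number $4\ell\,t(s)$ is an integer congruent to $\sum_v\rho_\ell(s,v)v^2$ modulo $\ell$. So
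\[
4\ell\,(t(s)-t(-s))\equiv\sum_{x\neq0}\big((x+s/x)^2-(x-s/x)^2\big)\equiv-4s\pmod\ell .
\]
This proves the congruence, and it follows that $\val_\ell\omega(\Theta_\ell)=-1$. In level $\ell^2$ we have $\theta_{\ell^2}=\Theta_\ell$. So by Proposition \ref{prop:char}, $\omega(\theta_{\ell^{f+1}})$ is $\ell^{r-m(f)-1}\omega(\Theta_\ell)$ times a root of unity.
\end{proof}

The next three examples illustrate Theorem \ref{thm:filt}. They are not used in the proofs.

\subsection{Case of level $49$}
The squarefree part is trivial, so $\scC_{49}\simeq\Z[G_7]/\fa_{49}\Theta_7$. The character values of $\Theta_7$ are $2$, $-2$ and four numbers of absolute value $1$. The ideal $\fa_{49}$ has index $7$. Hence the eight cusps of the elliptic curve $X_0(49)$ generate a group of order $28$, whereas $\scC(49)$ has order $2$.

\subsection{Case of level $50$}
The graded piece for $d=25$ is trivial. We have
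\[
\theta_{50}=(4-\sigma_4)\Theta_5=1+\sigma_2-\sigma_3+2\sigma_4 ,
\]
so the Euler factor at $2$ has removed the denominator. Thus $\scC_{50}/\scC(50)^\sqf\simeq\Z[G_5]/(\theta_{50})$, which has order $45$.

\subsection{Case of level $64$}
The squarefree part is trivial. For each of the five elements $\theta_d$, the product of the character values is $\pm2$. The $y_f$ generate a group of order $8^3$ and $y_0$ has order $8$, so the product of the indices of the $\fa_d$ is $2^6$. Hence $\scC_{64}$ has order $2^{11}$. This agrees with Rohrlich's computation \cite{Ro} for the Fermat quartic, which is isomorphic to $X_0(64)$.

\section{Criteria for principality}

In this section we fix a prime $\ell$ and write $N=\ell^rM$ with $\ell\nmid M$. The symbols $\one_{i,j}$, $m(f)$, $Y$ and $y_f$ refer to $\ell$. Our goal is to determine $U_\ell$.

\subsection{Divisors $d$ that are not powers of $\ell$}

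\begin{proposition}\label{prop:principal}
Let $1\neq d\mid M$.
\begin{enumerate}
\item For $2\leq k\leq r$, we have $\phi_d^\sharp\otimes\phi_{\ell^k}\in U_\ell$.
\item If $d$ is not squarefree, then $\psi_d\otimes\one_{0,j}\in U_\ell$ for $0\leq j\leq r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha=z(d)\phi_d^\sharp$ in case (1), and $\alpha=z(d)\psi_d$ in case (2). Then $\alpha\in\cS(M)$ is integer-valued and has mass $0$. Put $t=2$ if $\ell=2$, and $t=1$ otherwise. Then $Q=2M/t$ is prime to $\ell$. Lift each $b$ in the support of $\alpha$ to $\tilde b\in tM^{-1}\Z^2$. Two such lifts differ by an element of $t\Z^2$. For $a\in\Z[1/\ell]^2\smallsetminus\Z^2$, and also for $a=0$ in case (2), put
\[
H_a=\prod_b\Big(\e(-\langle a,\tilde b\rangle/2)\,\fk_{a+\tilde b}\Big)^{Q\alpha(b)} .
\]
This is a constant multiple of $\prod_bg_{a+b}^{Q\alpha(b)}$.

We apply \eqref{eq:klein} to the expression in parentheses. Adding $n\in t\Z^2$ to $\tilde b$ multiplies it by $\pm\e(\langle\tilde b,n\rangle/2)$, with the plus sign if $t=2$. This is a $Q$-th root of unity. Adding $n\in\Z^2$ to $a$ multiplies it by the $Q$-th root of unity $\e(\langle\tilde b,n\rangle)$ and by a factor independent of $b$. Since $|\alpha|=0$, it follows that $H_a$ is independent of the lifts and depends only on $a$ modulo $\Z^2$. It also follows that $H_a(\gamma\tau)=H_{a\gamma}(\tau)$ for $\gamma\in\Gamma_0(M)$. In particular $H_{-a}=H_a$.

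The support of $\phi_{\ell^k}$ is stable under $\Gamma_0(N)$ and contains no point killed by $2$. The product of the $H_a$ over this support modulo $\pm1$ is therefore $\Gamma_0(N)$-invariant, and it is a constant multiple of $u(\alpha\otimes\phi_{\ell^k})^Q$. This proves (1).

For (2), it suffices by \eqref{eq:dist} to show that $\alpha\in U(M)_\ell$. If $\ell$ is odd, this holds because $H_0$ is a constant multiple of $u(\alpha)^{2Q}$.

Let $\ell=2$. For $b\neq0$, the form $K_b=\fk_{\tilde b}^Q$ is independent of the lift, and $K_{-b}=-K_b$. The function $u(\alpha)^Q$ is a constant multiple of $\prod_{b\bmod\pm1}K_b^{\alpha(b)}$. Consider a nonzero $\Gamma_0(M)$-orbit $O=O^+\sqcup(-O^+)$. The sign of $\gamma$ as a permutation of $O$ is $-1$ raised to the number of $b\in O^+$ with $b\gamma\notin O^+$. So $\gamma\in\Gamma_0(M)$ multiplies $u(\alpha)^Q$ by
\[
\sgn_\alpha(\gamma)=\prod_O\sgn(\gamma|O)^{\alpha(O)},
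\]
where $\alpha(O)$ is the value of $\alpha$ on the orbit $O$. This expression makes sense for every integer-valued element of $\cS(M)$, and it is a homomorphism in $\alpha$. The formula for the sign of a permutation of a product set gives
\[
\sgn_{\alpha'\otimes\alpha''}=\sgn_{\alpha'}^{|\alpha''|}\sgn_{\alpha''}^{|\alpha'|}.
\]

If $d$ has at least two prime factors, then each of $z(d)\phi_d^\sharp$ and $\phi_{\rad(d)}$ is a tensor product of two integer-valued functions of mass $0$. So $\sgn_\alpha=1$. If $d$ is a power of a prime $p$, then $\Gamma_0(M)$ acts on the support of $\alpha$ through a group generated by a $p$-group and a matrix $\gamma=\diag(x,x^{-1})$, where $x$ has order $p-1$. The $p$-group acts by even permutations. Every cycle of $\gamma$ on the nonzero points has length $p-1$. Since $\alpha(0)=0$, we get $\sgn_\alpha(\gamma)=(-1)^{|\alpha|/(p-1)}=1$.
\end{proof}

Let $d\in\cD_N^\nsf$ not be a power of $\ell$, and write $d=d'\ell^k$ with $d'\mid M$. Put
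\[
\tilde\phi_d=\psi_d=\psi_{d'}\otimes\phi_{\ell^k}\quad\text{if }k\leq1,\qquad
\tilde\phi_d=\phi^\sharp_{d'}\otimes\phi_{\ell^k}\quad\text{if }k\geq2 .
\]
By Lemma \ref{lem:tri}(2), $\tilde\phi_d-\phi_d$ is a $\Z_\ell[G]$-linear combination of the $\phi_\delta$ for proper divisors $\delta$ of $d$. So we have the following.

\begin{corollary}\label{cor:basis}
The elements $\tilde\phi_d$ lie in $U_\ell$, and
\[
V_\ell=V_\ell^\sqf\oplus\bigoplus_{k=2}^rR_{\ell^k,\ell}\,\phi_{\ell^k}\oplus\bigoplus_dR_{d,\ell}\,\tilde\phi_d ,
\]
where $d$ runs over the elements of $\cD_N^\nsf$ that are not powers of $\ell$.
\end{corollary}

\subsection{Powers of $\ell$}
The group $\GL_2(\widehat\Z)$ acts on the field of modular functions of all levels with cyclotomic coefficients. The subgroup $\SL_2(\Z)$ acts by composition, and $\diag(1,k)$ acts by $\sigma_k$ on the coefficients \cite[Th. 6.6 and Prop. 6.9]{Sh}. For $\phi\in V^0$, the function $u(\phi)$ lies in this field. Indeed, it is a product of integral powers of Siegel functions and of square roots of $g_a$ with $a$ of order $2$, and these square roots are eta quotients of weight $0$.

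The closure of $\Gamma_0(N)$ in $\SL_2(\widehat\Z)$ acts on $u(\phi)$ through a character of finite order. Let $\chi_\phi(a)$ be its value at $\diag(a,a^{-1})$. Then $\chi_\phi$ is an even character of $\widehat\Z^\times$.

\begin{lemma}\label{lem:ligozat}
Let $\phi\in V^0$.
\begin{enumerate}
\item We have $\phi\in U$ if and only if $\ord_\infty\phi\in\Z$, $\ord_0\phi\in\Z$ and $\chi_\phi=1$.
\item We have $\chi_{\sigma_k\phi}=\chi_\phi^k$. Replacing $u(\phi)(\tau)$ by $u(\phi)(n\tau)$, for a positive integer $n$, does not change the character.
\item If $u(\phi)=\prod\eta(\delta\tau)^{n_\delta}$, then $\chi_\phi$ is the character of $\Q(\sqrt\Pi)$, where $\Pi=\prod\delta^{n_\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure of $\Gamma_0(N)$ is topologically generated by its diagonal matrices together with $\mat1101$ and $\mat10{-N}1$. The last two act by $\e(\ord_\infty\phi)$ and $\e(\ord_0\phi)$, which proves (1).

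The first part of (2) holds because diagonal matrices commute. For the second part, note that $\chi_\phi(a)$ is the multiplier of any $\gamma\in\SL_2(\Z)$ sufficiently close to $\diag(a,a^{-1})$ in $\SL_2(\widehat\Z)$. The conjugate of such a $\gamma$ by $\diag(n,1)$ is again integral and close to $\diag(a,a^{-1})$.

In (3), the function $u(\phi)$ has rational coefficients, and $u(\phi)(-1/\tau)$ is $\Pi^{-1/2}$ times a series with rational coefficients. The result follows because $\mat0{-1}10$ conjugates $\diag(1,a)$ to $\diag(a,1)$.
\end{proof}

From now on $\chi_\phi$ denotes the $\ell$-primary part of this character, written additively. By Lemma \ref{lem:ligozat}, $U_\ell$ is the kernel of the $G$-homomorphism
\[
\nu:V^0_\ell\to(\Q_\ell/\Z_\ell)^2\oplus\Hom(\widehat\Z^\times,\mu_{\ell^\infty}),\qquad
\nu(\phi)=\Big(\frac{\ord_\infty\phi}{1-\ell},\frac{\ord_0\phi}{(1-\ell)M},\chi_\phi\Big).
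\]
Let $X$ be the group of even characters whose order and conductor are powers of $\ell$. It is isomorphic to $\Q_\ell/\Z_\ell(1)$.

\begin{proposition}\label{prop:nu}
Suppose that $r\geq2$. There is an identification $X=\Q_\ell/\Z_\ell(1)$ under which
\[
\nu(\one_{0,0}-\one_{0,1})=y_0\qquad\text{and}\qquad\nu(\phi_{\ell^{f+1}})=y_f\quad(1\leq f\leq r-1).
\]
Moreover, $\nu(V^0\cap V^\sqf)\cap Y=\Z y_0$.
\end{proposition}

\begin{proof}
The first formula is Lemma \ref{lem:ligozat}(3) for $\eta(\tau)/\eta(\ell\tau)$. By \eqref{eq:sharp}, we have
\begin{equation}\label{eq:sharp1}
\phi_{\ell^{f+1}}=\phi^\sharp_{\ell^{f+1}}+(1-\ell)\ell^{-m(f)}\one_{0,f}.
\end{equation}
The divisor of $\phi^\sharp_{\ell^{f+1}}$ avoids $0$ and $\infty$, so this gives the first two coordinates of $y_f$.

By \eqref{eq:prod}, we have $u(\phi^{(c)}_{\ell^{f+1}})(\tau)=F_c(\ell^{f-c}\tau)$, where
\[
F_c=q^{(1-\ell)/24}\prod_{x\geq1,\ \ell\nmid x}(1-\e(x^*/\ell^c)q^x).
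\]
In particular, $F_c$ is $u(\phi_{\ell^{c+1}})$ in level $\ell^{2c}$. Let $\chi_c$ be its character. By Lemma \ref{lem:ligozat}(2), the third coordinate of $\nu(\phi_{\ell^{f+1}})$ is $\chi_{m(f)}$.

For $p\neq\ell$, the group $\SL_2(\Z_p)$ is generated by pro-$p$ subgroups, so it has no nontrivial character of $\ell$-power order. Hence $\chi_c\in X$. As $F_c$ is fixed by $\sigma_{1+\ell^c}$, we have $\ell^c\chi_c=0$. From $\prod_{j=0}^{\ell-1}\sigma_{1+j\ell^c}F_{c+1}(\tau)=F_c(\ell\tau)$ we obtain
\begin{equation}\label{eq:chi}
\chi_c=\ell\chi_{c+1}\quad\text{if $\ell$ is odd},\qquad\chi_c=(2+2^c)\chi_{c+1}\quad\text{if }\ell=2 .
\end{equation}

Take $c=1$ if $\ell$ is odd, and $c=2$ if $\ell=2$. In level $\ell^{2c}$, the divisor of $F_c/\sigma_{-1}F_c$ is $(1-\sigma_{-1})\Theta_{\ell^c}e_c$. It avoids $0$ and $\infty$, and it is not $\ell$-integral by Lemma \ref{lem:pole}. So its character $2\chi_c$ is nonzero. By \eqref{eq:chi}, it follows that $\chi_c$ has order $\ell^c$ whenever $\ell^c>2$, and that $\chi_1=0$ if $\ell=2$.

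Let $\iota\in X$ be the element of order $2$ if $\ell=2$, and let $\iota=0$ otherwise. Then $\chi_c+\iota$ has order $\ell^c$ for all $c\geq1$, and \eqref{eq:chi} says that $\ell(\chi_{c+1}+\iota)=\chi_c+\iota$. The required identification sends $\chi_c+\iota$ to $\ell^{-c}$.

Finally, let $\phi\in V^0\cap V^\sqf$ satisfy $\nu(\phi)\in Y$. If $\ell\geq5$, then $\nu(\phi)=0$. If $\ell=3$, then $\ord_0\phi\in\Z_3$ because $r\geq2$, so $\nu(\phi)\in\frac13\Z/\Z\oplus0\oplus0=\Z y_0$. Let $\ell=2$, and write
\[
u(\phi)=\prod_{\delta\mid\rad(M)}\eta(\delta\tau)^{a_\delta}\eta(2\delta\tau)^{b_\delta}.
\]
After adding a multiple of $\one_{0,0}-\one_{0,1}$, we may assume that $\sum b_\delta\delta=0$. Then $\sum b_\delta$ is even. The only quadratic character in $X$ is that of $\Q(\sqrt2)$, so $\prod\delta^{a_\delta+b_\delta}$ is a square and $\chi_\phi=0$. Hence
\[
x:=24\ord_\infty\phi=\sum a_\delta\delta=\sum(a_\delta+b_\delta)(\delta-1)\equiv0\pmod4 .
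\]
As $\delta^2\equiv1\bmod8$, we also have $24\ord_0\phi\equiv Nx\equiv0\bmod8$. So $\nu(\phi)=-xy_0$.
\end{proof}

\begin{remark}\label{rem:presentation}
Corollary \ref{cor:basis}, Lemma \ref{lem:ligozat}(3) and Proposition \ref{prop:nu} determine $U_\ell$ for every $N$ and $\ell$. With \eqref{eq:ord}, they give generators and relations for $\scC_N[\ell^\infty]$ in all cases.
\end{remark}

\section{The structure of $\scC_N$}

\subsection{Proof of Theorems \ref{thm:filt} and \ref{thm:split}}

\begin{proof}[Proof of Theorem \ref{thm:filt}]
Put
\[
D^{\leq n}=D^\sqf\oplus\bigoplus_{\delta\in\cD_N^\nsf,\ \delta\leq n}R_\delta E_\delta,\qquad
V^{\leq n}=V^\sqf\oplus\bigoplus_{\delta\in\cD_N^\nsf,\ \delta\leq n}R_\delta\phi_\delta .
\]
By \eqref{eq:D} and Lemma \ref{lem:yoo}, $\scF_n$ is the image of $D^0\cap D^{\leq n}$. So $\scF_N=\scC_N$, and $\scF_d/\scF_{d-1}$ is the quotient of $R_d$ by the ideal of $E_d$-coordinates of the elements of $\cP\cap D^{\leq d}$. By Lemma \ref{lem:tri}(3), this ideal is $\mathfrak b\theta_d$, where $\mathfrak b$ is the ideal of $\phi_d$-coordinates of the elements of $U\cap V^{\leq d}$. We show that $\mathfrak b_\ell=(\fa_d)_\ell$ for every prime $\ell$.

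If $d$ is not a power of $\ell$, then $\tilde\phi_d\in U_\ell\cap V_\ell^{\leq d}$ has $\phi_d$-coordinate $1$. So both ideals are the unit ideal.

Let $d=\ell^{f+1}$. The module $V^0_\ell\cap V_\ell^{\leq d}$ is generated by $V^0\cap V^\sqf$, the $\phi_{\ell^{g+1}}$ with $1\leq g\leq f$, and the $\tilde\phi_\delta$ with $\delta<d$. The last ones are killed by $\nu$. Hence $\lambda\in\mathfrak b_\ell$ if and only if
\[
\lambda y_f\in\nu(V^0\cap V^\sqf)+\sum_{1\leq g<f}\Z[G]y_g .
\]
By Proposition \ref{prop:nu}, we may replace $\nu(V^0\cap V^\sqf)$ by $\Z y_0$. This is the definition of $\fa_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split} and Corollary \ref{cor:groups}]
Since $\ell^2\nmid N$, Corollary \ref{cor:basis} gives
\[
U_\ell=(U_\ell\cap V_\ell^\sqf)\oplus\bigoplus_{d\in\cD_N^\nsf}R_{d,\ell}\,\psi_d .
\]
By Proposition \ref{prop:div}, we get $\cP_\ell=(\cP_\ell\cap D_\ell^\sqf)\oplus\bigoplus_dR_{d,\ell}\,\theta_d\Zt(d)$. The theorem follows from \eqref{eq:D} and Lemma \ref{lem:yoo}.

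Suppose that $\ell\nmid L\varphi(L)$. The characters of $G_L$ take values in the ring of integers $\mathcal O$ of an unramified extension of $\Q_\ell$, and
\[
R_{d,\ell}/(\theta_d)\otimes_{\Z_\ell}\mathcal O=\bigoplus_\chi\mathcal O/\chi(\theta_d).
\]
This determines the abelian group $R_{d,\ell}/(\theta_d)$. In Proposition \ref{prop:char} the first two fractions are $\ell$-adic units, which proves the corollary.
\end{proof}

\subsection{Case of $\ell^2\mid N$}
For the rest of the paper, let $N=\ell^rM$ with $\ell\nmid M$ and $r\geq2$. Let $I=\Z_\ell^\times\subset G$ be the inertia group at $\ell$. Let $\scC_N^\ur$ be the $\ell$-primary part of the image of $(D^0)^I$ in $J_0(N)$.

\begin{theorem}\label{thm:ur}
For every prime $\ell$ and every $r\geq2$, the Galois module $\scC_N^\ur$ is isomorphic to
\begin{multline*}
\scC(N)^\sqf[\ell^\infty]\ \oplus\bigoplus_{d\mid\rad(M)}\bigoplus_{k=2}^r\Z_\ell/(\fn(N,d\ell^k))\\
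\oplus\bigoplus_{d\in\cD_M^\nsf}\Big(\big(R_{d,\ell}/(\theta_d)\big)^{2}\oplus\bigoplus_{j=1}^{r-1}R_{d,\ell}/(\ell^{r-m(j)}\theta_d)\Big).
\end{multline*}
\end{theorem}

\begin{proof}
Let $B$ be as in Lemma \ref{lem:yoo}, and take $\Zt(d)$ in level $M$. Then
\[
(D_\ell^0)^I=B_\ell\oplus\bigoplus_{d\in\cD_M^\nsf}\bigoplus_{f=0}^rR_{d,\ell}\,\Zt(d)\otimes P_f .
\]
By Lemma \ref{lem:tri}, the module $V_\ell^I$ is generated by the $\phi_d^\sharp\otimes\Nm\phi_{\ell^k}$ with $d\mid M$, and hence by the $\phi_d^\sharp\otimes\one_{0,j}$. If $d$ is squarefree, their divisors lie in the rational span of $D(M)^\sqf\otimes\bigoplus\Z P_f$. Otherwise we may replace them by the elements $\psi_d\otimes\one_{0,j}$, which lie in $U_\ell$.

So by \eqref{eq:old}, $\scC_N^\ur$ is the direct sum of the image of $B_\ell$, which is given by Lemma \ref{lem:yoo}, and of one cokernel for each $d\in\cD_M^\nsf$. Put $t=\sigma_\ell/\ell$. After multiplying the rows and columns by powers of $\sigma_\ell$, this is the cokernel of $\theta_d$ times the matrix with columns
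\[
C_j=\big(\ell^{r-m(f)}t^{|f-j|}\big)_{0\leq f\leq r}\in R_{d,\ell}^{\,r+1}\qquad(0\leq j\leq r).
\]
Note that $t^{-1}\in R_{d,\ell}$ and that $1-t^{-2}$ is a unit. Let $a=\lfloor r/2\rfloor$.
\begin{itemize}
\item[--] For $1\leq j\leq a$, the entry of $C_j-t^{-1}C_{j-1}$ in row $f$ is $0$ if $f\geq j$, and is $\ell^{r-j}\sigma_\ell^{j-f}(1-t^{-2})$ if $f<j$.
\item[--] For $a<j\leq r-1$, the entry of $C_j-t^{-1}C_{j+1}$ in row $f$ is $0$ if $f\leq j$, and is $\ell^j\sigma_\ell^{f-j}(1-t^{-2})$ if $f>j$.
\end{itemize}
Write these new columns as $\ell^{r-m(j)}C_j'$. Then the $C'_j$ form a basis of the vectors that vanish in rows $a$ and $a+1$. The minor of $(C_0,C_r)$ in these two rows is $\ell^{r+1}(t^{r-1}-t^{r+1})=-\sigma_\ell^{r+1}(1-t^{-2})$, which is a unit. So $C_0$, $C_r$ and the $C_j'$ form a basis of $R_{d,\ell}^{\,r+1}$, and the theorem follows.
\end{proof}

Now suppose that $\ell$ is odd. For $i=0,1$, consider the idempotent
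\[
\varepsilon_i=\frac1{\ell-1}\sum_{a\in\mu_{\ell-1}\subset I}a^{-i}\sigma_a .
\]
For $1\leq f\leq r-1$, put $\Lambda_f=\varepsilon_1\Z_\ell[G_{\ell^{m(f)}}]$. Let $\scW_r$ be the quotient of $\bigoplus_f\Lambda_fx_f$ by the relations
\begin{equation}\label{eq:W}
\sum_f\lambda_f\theta_{\ell^{f+1}}x_f=0\quad\text{for all }\lambda_f\in\Lambda_f\text{ with }\sum_f\lambda_f\cdot\ell^{-m(f)}=0\text{ in }\Q_\ell/\Z_\ell(1).
\end{equation}

\begin{theorem}\label{thm:ram}
Let $\ell$ be odd and $r\geq2$. Put $\varepsilon(d)=1-\varepsilon_0-\varepsilon_1$ if $d$ is a power of $\ell$, and $\varepsilon(d)=1-\varepsilon_0$ otherwise. Then
\[
(1-\varepsilon_0)\,\scC_N[\ell^\infty]\simeq\scW_r\oplus\bigoplus_{\ell^2\mid d\mid N}\varepsilon(d)R_{d,\ell}/(\varepsilon(d)\theta_d).
\]
Moreover, $\scW_2=0$ and $\scW_3\simeq\mu_\ell$.
\end{theorem}

\begin{proof}
The idempotent $1-\varepsilon_0$ kills $E_d$ and $\phi_d$ when $\ell^2\nmid d$. It also kills $\alpha\otimes\one_{i,j}$ for $\alpha\in\cS(M)$. So for $d=d'\ell^k$ with $d'\mid M$ and $k\geq2$, we have
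\[
(1-\varepsilon_0)\dv(\phi_{d'}^\sharp\otimes\phi_{\ell^k})=(1-\varepsilon_0)\dv\phi_d^\sharp=(1-\varepsilon_0)\theta_dE_d .
\]
Thus $\dv$ is diagonal on $(1-\varepsilon_0)V_\ell$ in the basis of Corollary \ref{cor:basis}. The basis elements with $d'>1$ lie in $U_\ell$. For $d=\ell^{f+1}$, we have $(1-\varepsilon_0)y_f=\varepsilon_1y_f=(0,0,\ell^{-m(f)})$. This gives the decomposition.

If $r\leq3$, then $\Lambda_f=\Z_\ell$, and by Lemma \ref{lem:pole} the element $\theta_{\ell^{f+1}}$ acts by a number of valuation $r-3$. The tuples $(\lambda_f)$ allowed in \eqref{eq:W} form a subgroup of index $\ell$. So $\scW_2=0$, and $\scW_3$ has order $\ell$ with $G$ acting through $\omega$.
\end{proof}

\subsection{Case of $\ell$ odd and $r\geq4$}
Call a finite $\Z_\ell[G_N]$-module \emph{split} if it is a direct sum of cyclic modules.

\begin{lemma}\label{lem:obstruction}
Let $C$ be a split module and $n$ an integer.
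\begin{enumerate}
\item Every direct summand of $C$ is split.
\item If $J$ is an ideal and $nC\subset JC$, then $n$ kills every element of $C$ killed by $J$.
\item Suppose that $\ell=2$ and that $G$ acts on $C$ through a $2$-group. Let $J$ be the augmentation ideal and $h:C\to\Z/2\Z$ a $G$-invariant homomorphism. If $x\in C^G$ satisfies $h(x)=1$ and $nx\in JC$, then some $x'\in C^G$ satisfies $h(x')=1$ and $nx'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\Z_\ell[G_N]$ is a product of local rings, so a cyclic module is a direct sum of indecomposable cyclic modules. Thus (1) follows from the Krull--Schmidt theorem. In (2) we may assume that $C$ is cyclic, and then $n\in J+\operatorname{Ann}(C)$.

In (3), write $C=\bigoplus C_i$ with $C_i$ cyclic, and choose a component $x'\in C_i$ of $x$ with $h(x')=1$. Then $x'\notin(2,J)C_i$, so $x'$ generates $C_i$ by Nakayama's lemma. Since $x'$ is invariant, we get $nx'\in JC_i=0$.
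\end{proof}

\begin{proposition}\label{prop:odd}
If $\ell$ is odd and $r\geq4$, then $\scC_N[\ell^\infty]$ is not split.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:ram}, it suffices to show that $\scW_r$ is not split. Let $\gamma=\sigma_{1+\ell}\in I$ and $J=(\gamma-1)$. Then $\omega$ identifies $\Lambda_f/J\Lambda_f$ with $\Z_\ell$. We use the valuations in Lemma \ref{lem:pole}.

The element $x_1$ is killed by $J$. A relation \eqref{eq:W} involving only $x_1$ has $\lambda_1\in\ell\Z_\ell$ and $\lambda_f=0$ for $f>1$. So $x_1$ has order $\ell^{r-2}$.

Next we work in $\scW_r/J\scW_r$. The relation whose only nonzero coefficient is $\lambda_f=\gamma-1-\ell$ gives $\ell^{r-m(f)-1}x_f=0$. So $\ell^{r-3}x_f=0$ for $2\leq f\leq r-2$. For $f\in\{1,r-1\}$, we may take $\lambda_f=1$ and $\lambda_2=-\ell$, because $m(2)=2$. This shows that $\ell^{r-3}x_f$ is a multiple of $\ell^{r-3}x_2=0$. Thus $\ell^{r-3}\scW_r\subset J\scW_r$, and $\scW_r$ is not split by Lemma \ref{lem:obstruction}(2).
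\end{proof}

\subsection{Case of $\ell=2$ and $r\geq4$}

\begin{proposition}\label{prop:two}
If $N=2^rM\neq16$ with $M$ odd and $r\geq4$, then $\scC_N[2^\infty]$ is not split.
\end{proposition}

\begin{proof}
Write $\eta_j=\one_{0,j}$, so that $\phi_2=2\eta_0-\eta_1$. Let $D'=D^0(2^r)\otimes\Z_2$ and $V'=V^0(2^r)\otimes\Z_2$. Both are permutation modules. The first has the generators $e_f-e_0$ for $1\leq f\leq r$. The second has the generators $\eta_0-\eta_1$ and $\phi_{2^k}$ for $2\leq k\leq r$. We have $V(2^r)\otimes\Z_2=\Z_2\phi_2\oplus V'$. If $r=4$, choose a prime $p\mid M$. Put
\[
(d,t,U')=\begin{cases}(1,\ 1,\ U(2^r)\otimes\Z_2)&\text{if }r\geq5,\\(p,\ p^2-1,\ V')&\text{if }r=4,\end{cases}
\qquad C=D'/t\dv U',\qquad n=2^{r-4}t .
\]
Divisors of elements of $V(2^r)$ are taken in level $2^r$. The inclusion $t\dv U'\subset D'$ is part of Step 1.

\medskip\noindent\textbf{Step 1}: \emph{$C$ is a direct summand of $\scC_N[2^\infty]$.} Take $E_d$ in level $M$. Define $\pr:D^0(N)\otimes\Z_2\to D'$ by taking the $E_d$-coordinate in $D(M)=\bigoplus_\delta R_\delta E_\delta$ and then projecting along $e_0$. This is a $G$-equivariant left inverse of $x\mapsto E_d\otimes x$. It suffices to show that
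\[
E_d\otimes t\dv U'\subset\cP_2\qquad\text{and}\qquad\pr(\cP_2)\subset t\dv U'.
\]
For $\beta\in V'$, \eqref{eq:euler} shows that $\dv(\phi_d\otimes\beta)$ is an odd multiple of $E_d\otimes t\dv\beta$. Here we use that $\sigma_p^2$ acts trivially on $D(16)$.

The first inclusion is clear if $r\geq5$. If $r=4$, then $\phi_p\otimes\phi_{2^k}\in U_2$ for $k\geq2$ by Proposition \ref{prop:principal}. The product attached to $\phi_p\otimes(\eta_0-\eta_1)$ is $\eta(\tau)^p\eta(2p\tau)/\eta(p\tau)\eta(2\tau)^p$. Its orders at $0$ and $\infty$ lie in $\Z_2$, and $\Pi=2^{1-p}$ is a square. So this element also lies in $U_2$, which proves the first inclusion.

Let $\phi\in U_2$. By Lemma \ref{lem:tri}(2), we can write $\phi=\phi_d\otimes\beta+\phi'$ with $\beta\in V'$. Here $\phi'$ is a $\Z_2[G]$-linear combination of $\phi_d\otimes\phi_2$ and the $\phi_\delta^\sharp\otimes\phi_{2^k}$ with $d\neq\delta\mid M$. By \eqref{eq:euler} and Lemma \ref{lem:radon}, we have $\pr(\dv\phi')=0$. This proves the second inclusion if $r=4$.

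If $r\geq5$, then $\dv\beta=\pr(\dv\phi)$ is integral, and it remains to show that $\chi_\beta=0$. We have $\chi_\beta=-\chi_{\phi'}$, and $\chi_\beta\in X$. By Proposition \ref{prop:principal}, $\phi'$ is congruent modulo $U_2$ to a combination of $\phi_2$ and the $\phi_\delta\otimes\eta_j$ with $1\neq\delta\mid\rad(M)$ and $j\leq1$. The latter give eta quotients for which both the sum of the exponents and $\val_2\Pi$ are even. Since $\phi'(0)=0$ and $\phi_2(0)=1$, the coefficient of $\phi_2$ is even. So $\chi_{\phi'}$ is the character of $\Q(\sqrt b)$ for an odd positive integer $b$. Such a character lies in $X$ only if it is trivial.

\medskip\noindent\textbf{Step 2}: Let $J$ be the augmentation ideal and $a=\lfloor r/2\rfloor$. \emph{Suppose that $x\in D'$ and $\beta\in V'$ satisfy $t\dv\beta-x\in JD'\otimes\Q$. If $r\geq5$, suppose also that $2^{a-1}\chi_\beta=0$. Then the class of $x$ lies in $JC$.}

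Since $D'/JD'$ is torsion-free, this is clear if $\beta\in U'$, and in particular if $r=4$. Let $r\geq5$. The orders of $\beta$ at $0$ and $\infty$ are coefficients of $x$, so they are integral. We have $\nu((1-\sigma_{-1})\phi_{2^{a+1}})=(0,0,2^{1-a})$. So we can move $\beta$ into $U'$ by adding a multiple of $(1-\sigma_{-1})\phi_{2^{a+1}}\in JV'$.

\medskip
In the remaining steps, put $x=e_0-e_r$ and $\gamma=2\eta_0-\eta_1+\eta_{r-1}-2\eta_r$. By \eqref{eq:old}, we have $t\dv\gamma=nx$.

\medskip\noindent\textbf{Step 3}: \emph{If $r$ is odd, then $C$ is not split.} Here $t=1$ and $a\geq2$. For $1\leq f\leq r-1$, put
\[
\beta=2^{m(f)}\psi_{2^{f+1}}=2^{m(f)}\phi_{2^{f+1}}+\eta_f-\phi_2\in V'.
\]
Then $2\chi_\beta=0$ and $\dv\beta=2^{m(f)}\theta_{2^{f+1}}(e_f-e_0)$. By Proposition \ref{prop:char}, the augmentation of $2^{m(f)}\theta_{2^{f+1}}$ is $n$. Applying Step 2 to these elements and to $\gamma$, we get $nC\subset JC$. On the other hand, $\gamma$ has $\Pi=2^{-r-2}$, which is not a square. So the invariant class of $x$ is not killed by $n$, and Lemma \ref{lem:obstruction}(2) applies.

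\medskip\noindent\textbf{Step 4}: \emph{If $r$ is even, then $C$ is not split.} Note that $4\mid n$. By \eqref{eq:norm}, we have $\Nm\phi_{2^{f+1}}=2\eta_f-\eta_{f-1}-\eta_{f+1}$. Summing over the even $f$ with $2\leq f\leq r-2$, we find that
\[
\gamma=\sum_f\Nm\phi_{2^{f+1}}+2\gamma'
\]
for an integral combination $\gamma'\in V'$ of the $\eta_j$. Put $\beta=\sum_f2^{m(f)-2}\phi_{2^{f+1}}+\gamma'$. Then $2\beta-\gamma\in JV'$ and $4\chi_\beta=0$. Since either $r=4$ or $a\geq3$, Step 2 shows that the class of $(n/2)x$ lies in $JC$.

Write $c_f$ for the coefficient of the cusp $e_f$ in a divisor. By \eqref{eq:old}, the form $c_0-c_1$ takes the value $2^{r-5}$ on $\dv\eta_0$ and vanishes on $\dv\eta_j$ for $j\geq1$. By \eqref{eq:sharp1}, it vanishes on $\dv\phi_{2^{f+1}}$ for $f\geq2$. Also $\phi_4=2\eta_1-\eta_0-\eta_2$. So $c_0-c_1$ maps $t\dv V'$ into $(n/2)\Z_2\subset2\Z_2$. It therefore induces a $G$-invariant homomorphism $h:C\to\Z/2\Z$ with $h(x)=1$.

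Suppose that $C$ is split. By Lemma \ref{lem:obstruction}(3), there is $x'\in C^G$ with $h(x')=1$ and $(n/2)x'=0$. We claim that $x'$ is represented by an invariant divisor. It suffices to show that $H^1(G_{2^a},U')=0$. As $V'$ is a permutation module, we have $H^1(G_{2^a},V')=0$, which settles the case $r=4$. For $r\geq6$, the group $H^1(G_{2^a},U')$ is the cokernel of $(V')^G\to\nu(V')^G$. The target lies in $(\frac18\Z/\Z)^2\oplus\frac12\Z/\Z$. This group is generated by $y_0$, $y_1$ and $y_{r-1}$, which come from invariant elements of $V'$. The claim follows.

So we may regard $x'$ as an invariant divisor for which $c_0-c_1$ is odd. Then $(n/2)x'=t\dv\gamma''$ with $\gamma''\in(V')^G$. By Lemma \ref{lem:tri}(1), $\gamma''$ is a $\Z_2$-linear combination of the $\eta_j$. By \eqref{eq:old}, the form $-c_0+5c_1-4c_2$ takes the value $2^{r-4}$ on $\dv\eta_1$ and vanishes on $\dv\eta_j$ for $j\neq1$. So its value on $t\dv\gamma''$ lies in $n\Z_2$. But its value on $(n/2)x'$ is $n/2$ times a unit. This is a contradiction.

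\medskip
Thus $C$ is never split, and the proposition follows from Step 1 and Lemma \ref{lem:obstruction}(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}
Let $r=\val_\ell(N)$. The group $\scC(N)^\sqf[\ell^\infty]$ has trivial Galois action, so it is split. If $r\leq1$, then $\scC_N[\ell^\infty]$ is split by Theorem \ref{thm:split}.

If $r=2$ or $3$, then $I$ acts on the cusps through $(\Z/\ell)^\times$. Hence $\scC_N^\ur=\scC_N[2^\infty]$ if $\ell=2$, and $\scC_N^\ur=\varepsilon_0\scC_N[\ell^\infty]$ if $\ell$ is odd. So Theorems \ref{thm:ur} and \ref{thm:ram} write $\scC_N[\ell^\infty]$ as a direct sum of explicit cyclic modules.

If $r\geq4$ and $N\neq16$, then $\scC_N[\ell^\infty]$ is not split by Propositions \ref{prop:odd} and \ref{prop:two}. \qed

\begin{thebibliography}{NNWZZ}

\bibitem[BKM]{BKM} D. Banerjee, N. Kumar and D. Majumdar, \emph{Cuspidal subgroups associated with non-rational Eisenstein maximal ideals}, arXiv:2111.07747.

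\bibitem[Ca]{Ca} P. Carlucci, \emph{Cuspidal divisor class groups of non-split Cartan modular curves}, arXiv:1605.00375.

\bibitem[GYYY]{GYYY} J.-W. Guo, Y. Yang, H. Yoo and M. Yu, \emph{The rational cuspidal subgroup of $J_0(p^2M)$ with $M$ squarefree}, arXiv:2109.00174.

\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[KL]{KL} D. Kubert and S. Lang, \emph{Modular units}, Grundlehren Math. Wiss. 244, Springer, 1981.

\bibitem[Li]{Li} G. Ligozat, \emph{Courbes modulaires de genre $1$}, M\'em. Soc. Math. France \textbf{43} (1975).

\bibitem[NNWZZ]{NNWZZ} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem[Ren]{Ren} Y. Ren, \emph{Maximal Eisenstein ideals and cuspidal subgroups of modular Jacobian varieties}, arXiv:1908.10537.

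\bibitem[Ro]{Ro} D. Rohrlich, \emph{Points at infinity on the Fermat curves}, Invent. Math. \textbf{39} (1977), 95--127.

\bibitem[Sh]{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[St]{St} G. Stevens, \emph{The cuspidal group and special values of $L$-functions}, Trans. Amer. Math. Soc. \textbf{291} (1985), 519--550.

\bibitem[WY]{WY} L. Wang and Y. Yang, \emph{Modular units and cuspidal divisor classes on $X_0(n^2M)$ with $n|24$ and $M$ squarefree}, arXiv:2007.06777.

\bibitem[Yoo]{Yoo} H. Yoo, \emph{The rational cuspidal divisor class group of $X_0(N)$}, arXiv:1908.06411.

\bibitem[YY]{YY} H. Yoo and M. Yu, \emph{The rational cuspidal subgroup of $J_0(N)$}, arXiv:2504.12564.

\end{thebibliography}

\end{document}
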